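# Bicubic maps with hard particles: a direct cancellation of admissible trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouttier, Di Francesco and Guitter showed that rooted planar bicubic maps with hard particles are counted by "admissible" blossom trees, with a weight −1 per doubly-occupied edge. We give a short self-contained proof of this theorem by a sign-reversing involution. A map is cut open face by face, and each doubly-occupied edge met in time offers a choice: cut it or keep it. The admissible trees are exactly the outcomes in which every such edge offers its choice, and reversing the last choice cancels them in pairs. The argument also applies to the Ising model and to more general exclusion rules.

## 1. Introduction

Planar maps can be counted by recursive decomposition [1], by matrix integrals [2], or by bijections with decorated trees. In the last approach, a map is cut into a *blossom tree*, whose dangling half-edges record how to glue it back [3]. This works for bicubic maps [4] and for bipartite maps with prescribed valences [5]. Such constructions have since been unified by means of orientations [6–8].

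Hard particles on bicubic maps, first solved by a four-matrix integral [9], raise a new difficulty. Gluing a tree may join two occupied vertices, so the trees that code the model have no simple local description. In Ref. [10], Bouttier, Di Francesco and Guitter overcame this with a larger family of *admissible* trees, which can be counted recursively. Their main theorem states that the signed count of these trees is the number of maps.

Their proof introduces maps with marked, uncuttable edges and describes the cutting by leftmost minimal paths. It relates distances to charges by inspecting twelve configurations, and uses the local structure of admissible trees to show that the cutting succeeds. It ends with a double summation over markings, which also involves non-admissible trees. The same authors later developed a counterpart for labeled mobiles, again based on marked edges and inclusion-exclusion [11].

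The aim of this paper is to prove the theorem of Ref. [10] by pairing the admissible trees directly. Two observations suffice. First, if the edges are given suitable lengths close to 1, the charge condition on an edge says whether a front spreading from the external face crosses it before or after reaching the face behind it. Second, the admissible trees of a given map then become the leaves at a prescribed depth in a binary tree of choices, where they come in sibling pairs. No leftmost paths, case inspection, local classification or summation over markings are needed.

Several ingredients are borrowed. The link between charges and dual distances, and the idea of leaving some edges uncut, come from Ref. [10]. The spreading front is Dijkstra's algorithm [12], and the perturbation that removes ties is a standard device for network flows [13, Ch. 11]. A binary tree of "add or skip" decisions for dual arborescences appears in work of Kálmán and Murakami [14]; see also Ref. [15] for decision trees. Proposition (C3) adapts the boundary argument of Ref. [11, Sect. 4.1]. The description of admissible trees by complete runs, and the resulting involution, appear to be new.

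Sect. 2 gives the definitions and the theorem. Sect. 3 describes all the trees that close into a given map and interprets their charges. Sect. 4 constructs the involution. Sect. 5 contains an example and extensions, and Sect. 6 concludes.

## 2. Hard particles and admissible trees: main result

### 2.1. Bicubic maps with particles

A *bicubic map* is a connected planar map whose vertices are trivalent and colored black or white, each edge joining the two colors. Multiple edges are allowed. Each vertex is either empty or occupied by a particle. An edge is *NHP* if both its endpoints are occupied, and *HP* otherwise. A map *with hard particles* has no NHP edge.

All maps are *rooted*: they carry a marked edge issuing from a black empty vertex, the root vertex.

### 2.2. Blossom trees

A *blossom tree* is a plane tree with trivalent black and white inner vertices, each empty or occupied, whose inner edges join the two colors. Its remaining half-edges are *buds*, of charge $-1$, at black vertices, and *leaves*, of charge $+1$, at white vertices. The total charge is required to be 3.

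An inner edge splits the tree into a piece of charge $q_\circ$ on the side of its white endpoint and a piece of charge $q_\bullet=3-q_\circ$ on the other side. It is *regular* if $q_\circ\ge 0$ and $q_\bullet\le 1$. If the first piece has $W$ white and $B$ black vertices, then $q_\circ=3(W-B)-1$. Hence

$$
\text{regular}\iff q_\circ\ge 2,\qquad\qquad \text{non-regular}\iff q_\circ\le -1. \tag{2.1}
$$

To *close* the tree, turn counterclockwise around it. Whenever a bud is immediately followed by a leaf, join them by an arch running in that direction, and iterate, ignoring the pairs already joined. Three leaves remain unmatched. Attach them to a new black empty vertex in the external face.

A *rooted* blossom tree has one of its three unmatched leaves distinguished. Marking the corresponding edge makes its closure a rooted bicubic map.

### 2.3. Statement of the theorem

A blossom tree is *admissible* if its HP inner edges are regular and its NHP inner edges are non-regular. We write $n(T)$ for its number of NHP inner edges. A tree is *good* if all its inner edges are HP and regular, and closing it creates no NHP edge. Thus the good trees are the admissible trees whose closure is a map with hard particles.

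**Main theorem** ([10], Sect. 3.2). *Fix the numbers of black-empty, white-empty, black-occupied and white-occupied vertices, not counting the root vertex in the case of maps. Then*

$$
\sum_{\substack{\text{rooted admissible}\\ \text{trees }T}}(-1)^{n(T)}
=\#\{\text{rooted bicubic maps with hard particles}\}
=\#\{\text{rooted good trees}\}. \tag{2.2}
$$

Closing preserves these four numbers, so we may work one map at a time. From now on, $M$ is a fixed rooted bicubic map with particles, and $m\ge0$ is its number of NHP edges.

## 3. Opening a rooted bicubic map: generalities

### 3.1. Preamble: the trees that close into a given map

Let $G$ be obtained by deleting the root vertex of $M$. The three edges at that vertex are kept as *dangling leaves*, and are not counted as edges of $G$. They are HP, so all $m$ NHP edges lie in $G$.

A component of $G$ with $W$ white and $B$ black vertices has $3(W-B)$ dangling leaves, and it has at least one. Hence $G$ is connected. We draw it so that its external face $f_0$ is the face that contained the root vertex.

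We cross each edge $e$ of $G$ with its black endpoint on the left, going from a face $e^-$ to a face $e^+$ (possibly the same). This orients the dual graph, with the following property:

> $(\ast)$ A full turn around a vertex, counterclockwise if it is black and clockwise if it is white, crosses each incident edge $e$ once, from $e^-$ to $e^+$.

An *arborescence* is a set $A$ of edges whose duals form a spanning tree of the dual graph, oriented away from $f_0$. *Cutting* an edge means replacing it by a bud at its black end and a leaf at its white end.

**Proposition (C1).** *Cutting the edges of $A$ defines a bijection $A\mapsto T_A$ from arborescences to rooted blossom trees with closure $M$.*

*Proof.* By planar duality, cutting a set $A$ of edges of $G$ leaves a tree if and only if the duals of $A$ form a spanning tree. The edges of $A$ are then non-crossing arches around the tree, and none of them encloses a dangling leaf.

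A dual path leading away from $f_0$ along this spanning tree crosses arches from outside to inside. Such a crossing has the bud on its left exactly when the arch runs counterclockwise from bud to leaf. So $A$ is an arborescence if and only if all its arches run in this way.

The arches created by closing do run in this way. Conversely, if all arches do, an innermost one joins a bud to the leaf immediately following it. Discarding it and iterating, we see that they are the arches created by closing. Finally, the rooted tree determines $A$, because a rooted map has no non-trivial automorphism. ∎

### 3.2. Charges as delays

Let $N$ be the number of vertices of $G$, and let $r$ be the vertex carrying the root leaf. Superpose two flows on $G$:

1. one unit along every edge, from its white to its black endpoint;
2. for each vertex $v\neq r$, an amount $1/N$ along a simple path from $r$ to $v$, chosen once and for all.

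The *length* $\ell(e)$ is the net flow through $e$, counted from white to black. It is positive, since $\ell(e)\ge 1-(N-1)/N$.

Given an arborescence $A$, let $h(f)$ be the total length of the edges crossed by the path of $A$ from $f_0$ to the face $f$. For each edge $e$, define its *date* and its *delay* by

$$
t(e)=h(e^-)+\ell(e),\qquad\qquad d(e)=t(e)-h(e^+). \tag{3.1}
$$

The delay vanishes on $A$. The other edges of $G$ are the inner edges of $T_A$.

**Proposition (C2).** *An inner edge $e$ of $T_A$ has $d(e)>0$ if it is regular, and $d(e)<0$ if it is non-regular.*

*Proof.* View $d$ as a flow, also counted from white to black. By $(\ast)$, the differences $d(a)-\ell(a)=h(a^-)-h(a^+)$ sum to zero over the edges $a$ at any vertex. So $d$ and $\ell$ have the same net outflow from each vertex, and therefore from any set of vertices.

Let $X$ be the set of vertices on the white side of $e$ in $T_A$. Every edge other than $e$ between $X$ and its complement lies in $A$. Hence the outflow of $d$ from $X$ is $d(e)$.

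Now compute the outflow of $\ell$. Let $u$ be the number of dangling leaves in $X$. The first flow contributes $1$ for $e$, then $+1$ for each leaf and $-1$ for each bud created in $X$ by the cutting. This totals $1+q_\circ-u$. Writing $\delta$ for the contribution of the second flow, we get

$$
d(e)=q_\circ+1-(u-\delta).
$$

If $r\in X$, then $1\le u\le 3$ and $\delta=1-|X|/N\in(0,1)$. If $r\notin X$, then $0\le u\le 2$ and $\delta=-|X|/N\in(-1,0)$. Either way $0<u-\delta<3$, so

$$
q_\circ-2<d(e)<q_\circ+1. \tag{3.2}
$$

The claim follows from (2.1). ∎

## 4. Application to hard particles: proof of the main theorem

### 4.1. A cutting procedure with choices

We open the faces of $G$ one at a time. Initially only $f_0$ is open, and $h(f_0)=0$. An edge $e$ is *waiting* if $e^-$ is open and $e$ has not yet been examined. Its date is then $t(e)=h(e^-)+\ell(e)$.

As long as some edge is waiting, examine the one with the smallest date, breaking ties by a fixed order on the edges:

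- **(a)** If $e^+$ is already open, keep $e$.
- **(b)** If $e^+$ is not open and $e$ is HP, cut $e$. This opens $e^+$, and we set $h(e^+)=t(e)$.
- **(c)** If $e^+$ is not open and $e$ is NHP, **choose**: either cut $e$ as in (b), or keep it.

An execution of this procedure is called a *run*. Since lengths are positive, edges are examined in weakly increasing order of date. Consequently, whenever $e^+$ is eventually opened,

$$
e\text{ kept under (a)}\ \Rightarrow\ t(e)\ge h(e^+),\qquad
e\text{ kept under (c)}\ \Rightarrow\ t(e)\le h(e^+). \tag{4.1}
$$

Each edge is examined at most once, so a run makes at most $m$ choices. We call it *complete* if it makes exactly $m$, that is, if every NHP edge is examined under rule (c).

**Proposition (C3).** *A complete run opens every face.*

*Proof.* At the end of the run, call a vertex *mixed* if it touches both an open and a non-open face. By $(\ast)$, a mixed vertex has an edge $a$ with $a^-$ open and $a^+$ not open. This edge was examined and kept under (c), so it is NHP. Thus every mixed vertex is occupied.

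If some face is not open, there is a mixed vertex. By $(\ast)$ again, it has an edge $e$ with $e^+$ open and $e^-$ not open. Both endpoints of $e$ are mixed, so $e$ is NHP. But $e$ was never examined, which contradicts completeness. ∎

### 4.2. Complete runs and admissible trees

**Proposition (C4).** *Sending a run to the tree left by its cuts is a bijection from complete runs to rooted admissible trees with closure $M$. The NHP inner edges of the tree are the edges kept under rule (c).*

*Proof.* Consider a complete run. By (C3), each face other than $f_0$ is opened by exactly one cut edge, from a face opened earlier. The cut edges therefore form an arborescence $A$, and the values $h$ and $t$ of the run are those of Sect. 3.2.

Every edge has been examined. The HP inner edges of $T_A$ were kept under (a), and by completeness the NHP ones were kept under (c). By (4.1) and (C2), the former are regular and the latter non-regular. So $T_A$ is admissible. Since a run is determined by the set of edges it cuts, the correspondence is injective.

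Conversely, take an admissible tree with closure $M$. By (C1) it is some $T_A$; let $h$ and $t$ be defined from $A$ as in Sect. 3.2. Consider the run which, under (c), cuts an edge if and only if it belongs to $A$. We show by induction that this run cuts only edges of $A$. As long as this holds, the values it assigns agree with $h$ and $t$.

Suppose that at some stage a face $f$ is not yet open. The path of $A$ from $f_0$ to $f$ crosses an edge $a$ from an open face to a non-open one. This edge is waiting, since it would have been cut had it been examined. So the run continues, and the next edge $e$ to be examined satisfies

$$
t(e)\le t(a)=h(a^+)\le h(f).
$$

If $e\notin A$ and $e^+$ is not open, taking $f=e^+$ gives $d(e)\le 0$. Then $e$ is non-regular by (C2), hence NHP by admissibility, hence kept. This completes the induction.

We have also seen that the run cannot stop before all faces are open. So it cuts exactly $A$ and examines every edge. An NHP edge in $A$ is cut, necessarily under (c). An NHP edge outside $A$ is non-regular, so $t(e)<h(e^+)$, and by (4.1) it is not kept under (a). Thus every NHP edge falls under (c), and the run is complete. ∎

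### 4.3. The involution and the sum rule

Suppose $m=0$. There is no choice to make, so there is a single run, and it is complete. By (C4), exactly one rooted admissible tree closes into $M$. It has $n(T)=0$ and is good. Since every good tree is admissible and closes into a map with $m=0$, this proves the second equality in (2.2).

Suppose $m>0$. Given a complete run, **reverse its last choice** and let the procedure finish. The new run has made $m$ choices at that point, so it makes no others and is complete. This operation is an involution on complete runs, and it changes by one the number of edges kept under (c). By (C4), it pairs the admissible trees with closure $M$ into pairs of opposite signs.

We conclude that

$$
\sum_{\substack{T\text{ rooted admissible}\\ \text{with closure }M}}(-1)^{n(T)}=
\begin{cases}1&\text{if }m=0,\\ 0&\text{if }m>0.\end{cases} \tag{4.2}
$$

Summing over all $M$ with the prescribed numbers of vertices gives the first equality in (2.2). The main theorem is proved. ∎

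## 5. Discussion

### 5.1. An example

Let $G$ consist of a square $v\,w\,b\,w_1$, with $v$ and $b$ black, a second copy of the edge $bw_1$, and a pendant edge $vw_2$ in the external face. There is one dangling leaf at $w$ and two at $w_2$. Only $v$ and $w$ are occupied, so $m=1$.

Draw $G$ so that the edge $vw$ is crossed from $f_0$ into the square. It offers a choice, and there are two complete runs.

- If $vw$ is cut, we obtain the path $w\,b\,w_1\,v\,w_2$. All its edges have $q_\circ=2$, and its sign is $+1$.
- If $vw$ is kept, the square is opened through the two copies of $bw_1$. The edge $vw$ then has $q_\circ=-1$, and the sign is $-1$.

In the mirror image, $vw$ is crossed into $f_0$ and never offers a choice. No run is complete, and no admissible tree closes into that map.

### 5.2. Other valences and exclusion rules

Fix $p\ge2$ and $k\ge1$. Allow all valences divisible by $p$, and up to $k$ particles per vertex. Let the root vertex be black, empty and $p$-valent, and let the trees have total charge $p$. Call an edge NHP if its *load*, the total number of particles at its two ends, exceeds $k$. Then (4.2) still holds, with two changes in the proof.

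First, $p$ replaces 3 in the counting arguments. The graph $G$ is connected because each component has a positive multiple of $p$ dangling leaves. We have $q_\circ\equiv-1 \pmod p$, so regular edges have $q_\circ\ge p-1$ and non-regular ones have $q_\circ\le-1$. The bounds (3.2) become $q_\circ+1-p<d(e)<q_\circ+1$, which gives (C2).

Second, (C3) follows by counting particles, as in Ref. [11]. By $(\ast)$, at each vertex as many edges lead out of the open region as into it. The outgoing and incoming edges are therefore equally numerous and have the same total load. In a complete run, outgoing edges have load greater than $k$, while incoming ones, never examined, have load at most $k$. So there are none of either kind, and all faces are open.

Since (4.2) holds map by map, valences and occupations may be restricted at will. For instance, take $p=2$ and $k=1$, with every non-root vertex either empty and tetravalent or occupied and bivalent. This gives the sum rule used for the Ising model in Sect. 6.1 of Ref. [10].

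## 6. Conclusion

We have proved the sum rule of Ref. [10] by an explicit involution. A single procedure gives both the bijection with good trees, when there is no choice to make, and the cancellation of all other admissible trees. Two paired trees come from runs that agree up to the last doubly-occupied edge. The pairing is defined through the closed map, however, and it remains to be seen whether it can serve the branching-process interpretation sought in Sect. 6.3 of Ref. [10].
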